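\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\poi}{\mathrm{Poi}}
\newcommand{\pto}{\xrightarrow{p}}

\begin{document}

\title{A Short Proof of the Law of Large Numbers for Bootstrap Percolation in Directed Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In bootstrap percolation a vertex becomes infected once the number of its infected in-neighbors reaches its threshold. Detering, Meyer-Brandis and Panagiotou determined the final fraction of infected vertices in directed inhomogeneous random graphs whose weights need only have a finite mean. We give a short and self-contained proof of their theorem. We stop the exposure of the infection at a prescribed total out-weight, and observe that deleting vertices it has not yet reached has no effect on it. The theorem then follows from Poisson approximation and one second moment computation, without differential equations and without discretizing the weights. The argument needs fewer assumptions than the original one and applies to undirected graphs as well.
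\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Bootstrap percolation} describes an infection that is passed on by accumulated exposure. Some vertices of a graph are infected at the start, and any other vertex follows when sufficiently many of its neighbors have been infected. Nobody recovers, so on a finite graph the process comes to a halt, and one asks how far it has spread by then.

The process goes back to Chalupa, Leath and Reich~\cite{CLR}. Its behavior is known in detail on the square grid~\cite{Holroyd}, on random regular graphs~\cite{BP} and on Erd\H{o}s--R\'enyi graphs~\cite{JLTV}, among others. Applications such as the propagation of defaults between banks call for directed edges, heavy-tailed degrees and thresholds that differ from vertex to vertex. Detering, Meyer-Brandis and Panagiotou~\cite{DMP} introduced a model with all three features, based on the Chung--Lu graph~\cite{CL}. A vertex $i$ has an in-weight $w_i^-$, an out-weight $w_i^+$ and a threshold $c_i$, and the edge $(i,j)$ appears with probability $\min\{1,w_i^+w_j^-/n\}$. Their main theorem expresses the final fraction of infected vertices through the first zero of an explicit function of one variable.

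The formula is easy to guess. If the infected vertices have total out-weight $zn$, then $j$ should have about $\poi(w_j^-z)$ infected in-neighbors. The vertices for which this number reaches the threshold should again have total out-weight $zn$, which is an equation for $z$. The difficulty is that the infected set depends on the very edges that are being counted.

The proof in~\cite{DMP} has three stages. For parameters with finitely many values, the process is tracked by Wormald's differential equation method~\cite{Wormald}. A separate induction controls the last infections, where that method ceases to apply. General parameters are then enclosed between two finite approximations, whose fixed points and derivatives must be shown to converge. Discretization and differential equations were used earlier for undirected graphs by Amini, Fountoulakis and Panagiotou~\cite{AFP}. Later extensions build on the theorem of~\cite{DMP}, see~\cite{DMPR}, or again pass through finitely many vertex types, see~\cite{DL}. Here we give a direct proof that needs none of the three stages.

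\paragraph{Paper \& Proof Outline}
Section~\ref{sec:results} contains the model and the theorem, and Section~\ref{sec:basic} collects a few standard facts. The proof is in Section~\ref{sec:budget}. We list the infected vertices one by one until their out-weight exhausts a budget $zn$, and we fill up with auxiliary vertices if the infection ends earlier. The resulting set $S(z)$ is random, but its weight is essentially deterministic. Until $j$ or $k$ reaches its threshold, the list is the same as in the graph without $j$ and $k$, where it is independent of the edges pointing to them. This gives the first two moments of the number, and of the weight, of the vertices that $S(z)$ infects. It remains to compare that weight with the budget, for finitely many values of $z$. Section~\ref{sec:ext} records what else the argument yields.

\section{Results}\label{sec:results}

\paragraph{Random Graph Model}
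Every vertex $i\in[n]=\{1,\dots,n\}$ carries deterministic weights $w_i^-,w_i^+\ge 0$ and a threshold $c_i\in\N_0^\infty:=\{0,1,2,\dots\}\cup\{\infty\}$, all of which may depend on $n$. For $i\ne j$ let $X_{i,j}$ indicate the edge from $i$ to $j$. These indicators are independent, with means
\begin{equation}\label{eq:p}
p_{i,j}=\min\{1,w_i^+w_j^-/n\},
\end{equation}
and $X_{j,j}=0$. We write $(W_n^-,W_n^+,C_n)$ for the parameters of a uniformly chosen vertex, and regard $\N_0^\infty$ as the one-point compactification of $\N_0$.

\begin{definition}[\bf Regular Vertex Sequence]\label{def:reg}
The parameters form a \emph{regular vertex sequence} with limit $(W^-,W^+,C)$ if, as $n\to\infty$,
\begin{enumerate}
\item $(W_n^-,W_n^+,C_n)$ converges in distribution to $(W^-,W^+,C)$ on $[0,\infty)^2\times\N_0^\infty$, and
\item $\E[W_n^+]\to\E[W^+]<\infty$.
\end{enumerate}
\end{definition}

\paragraph{Bootstrap Percolation with Infection Thresholds}
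For a set $S$ of vertices put
\[
D_j(S):=\sum_{i\in S}X_{i,j}\qquad\text{and}\qquad T(S):=\{j\in[n] \mid D_j(S)\ge c_j\}.
\]
The process is given by $\A_0:=T(\emptyset)=\{j\mid c_j=0\}$ and $\A_k:=T(\A_{k-1})$. The map $T$ is monotone with respect to inclusion. Hence the sets $\A_k$ increase, and the \emph{final set of infected vertices} $\A_n$ satisfies
\begin{equation}\label{eq:least}
T(\A_n)=\A_n,\qquad\text{and}\qquad \A_n\subseteq S\ \text{ whenever }\ T(S)\subseteq S.
\end{equation}

\paragraph{Main result}
Let $\psi_c(x):=\P(\poi(x)\ge c)$, so that $\psi_0=1$ and $\psi_\infty=0$. For $z\ge0$ define
\[
f(z):=\E[W^+\psi_C(W^-z)]-z\qquad\text{and}\qquad g(z):=\E[\psi_C(W^-z)].
\]
Both functions are continuous by dominated convergence. Moreover, $f(0)=\E[W^+\1_{C=0}]$, and $f(z)<0$ for $z>\E[W^+]$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$, and $\pto$ stands for convergence in probability.

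\begin{theorem}[{cf.\ \cite[Theorem 2.3]{DMP}}]\label{thm:main}
Consider a regular vertex sequence with $\P(C=0,\,W^+>0)>0$, and let $\hat z$ be the smallest positive zero of $f$.
\begin{enumerate}
\item For every $\epsilon>0$, w.h.p.\ $n^{-1}|\A_n|\ge g(\hat z)-\epsilon$.
\item Suppose that for some $\delta>0$ and $\kappa<1$
\begin{equation}\label{eq:stable}
\E\big[W^+W^-\,\P(\poi(zW^-)=C-1)\1_{C\ge1}\big]<\kappa\qquad\text{for } z\in(\hat z-\delta,\hat z+\delta).
\end{equation}
Then $n^{-1}|\A_n|\pto g(\hat z)$.
\end{enumerate}
\end{theorem}

\noindent In~\eqref{eq:stable} the inner probability is evaluated for fixed $(W^-,C)$, and it is $0$ if $C=\infty$.

\begin{remark}
Theorem~\ref{thm:main} contains the theorem of~\cite{DMP}. That paper assumes in addition that $\E[W_n^-]\to\E[W^-]<\infty$, that the limiting distribution function $F(x,y,l)$ is continuous in $(x,y)$, and that all weights are at least some $w_0>0$. Under the last assumption our hypothesis on $C$ is their $\P(C=0)>0$. Convergence of the parameters is phrased there as $F_n(x,y,l)\to F(x,y,l)$ for the empirical distribution functions, for all $l\in\N_0^\infty$ and all continuity points of $F(\cdot,\cdot,l)$. After identifying $l$ with $l/(l+1)$ and $\infty$ with $1$, this gives convergence of distribution functions on $\mathbb{R}^3$ at all continuity points, and thus Condition~1 of Definition~\ref{def:reg}.
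\end{remark}

\begin{remark}
The closest earlier argument is that of Janson, {\L}uczak, Turova and Vallier~\cite[Section~2]{JLTV} for $G_{n,p}$, which goes back to Scalia-Tomba~\cite{ST} and is related to the construction of Sellke~\cite{Sellke}; see~\cite{TGL} for an adaptation to block models. From there we take the ideas of exposing one vertex at a time, of continuing artificially after the infection has ended, and of locating the end as a first crossing. In $G_{n,p}$ the exposed edges form an i.i.d.\ array. With weights this is no longer so, since the edge probabilities at each step depend on which vertex the earlier edges have selected. We deal with this by deleting vertices. That device is also classical: it underlies the cavity method, and splitting a population into a sub-epidemic and the individuals who escape it is the basis of Ball's Wald identity~\cite{Ball}. Our contribution is to apply it to an exposure with a fixed weight budget.
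\end{remark}

\section{Basic Properties of Regular Vertex Sequences}\label{sec:basic}

We have to measure sets of vertices both by size and by out-weight, and we treat the two together. Call numbers $r_j=r_j(n)\ge0$, $j\in[n]$, \emph{admissible} with limit $R$ if their value $R_n$ at the uniformly chosen vertex satisfies
\[
(W_n^-,C_n,R_n)\to(W^-,C,R)\ \text{ in distribution},\qquad \E[R_n]\to\E[R]<\infty .
\]
For a regular vertex sequence both $r_j=1$ and $r_j=w_j^+$ are admissible. We write
\[
r(S):=n^{-1}\sum_{j\in S}r_j\qquad\text{and}\qquad g_R(z):=\E[R\,\psi_C(W^-z)].
\]
In these two cases $g_R(z)$ equals $g(z)$ and $z+f(z)$, respectively.

\begin{lemma}\label{lem:avg}
If $r$ is admissible, then $\max_j r_j=o(n)$, and for every continuous $h:[0,\infty)\times\N_0^\infty\to[0,1]$
\[
n^{-1}\sum_{j\in[n]}r_j\,h(w_j^-,c_j)\to\E[R\,h(W^-,C)].
\]
\end{lemma}

\begin{proof}
With $r_j$ and $R$ truncated at a level $K$, the limit holds by convergence in distribution. The truncation changes the right side by at most $\E[(R-K)_+]$, and the left side by at most
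\[
\E[(R_n-K)_+]=\E[R_n]-\E[\min\{R_n,K\}]\to\E[(R-K)_+].
\]
Also $\max_j r_j/n\le K/n+\E[(R_n-K)_+]$. Both claims follow by letting $K\to\infty$.
\end{proof}

The lemma applies to $h(x,c)=\psi_c(xz)$, which is continuous also at $c=\infty$ because $\psi_c(x)\le x/c$ for $c\ge 1$. We use two further facts about $\psi$. Termwise differentiation gives
\begin{equation}\label{eq:deriv}
\psi_c'(x)=\P(\poi(x)=c-1)\1_{c\ge1}\in[0,1].
\end{equation}
If $D$ is a finite sum of independent indicators with means $p_i$, then Le Cam's inequality~\cite{LeCam} gives
\begin{equation}\label{eq:lecam}
\Big|\P(D\ge c)-\psi_c\Big(\sum_i p_i\Big)\Big|\le\sum_i p_i^2 .
\end{equation}
Indeed, an indicator with mean $p$ can be coupled with a $\poi(p)$ variable so that they differ with probability $p(1-e^{-p})\le p^2$.

\section{Bootstrap Percolation with a Weight Budget}\label{sec:budget}

\subsection{Sequential Exposure}

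We add \emph{auxiliary vertices} $n+1,n+2,\dots$ of out-weight $1$. They send edges to $[n]$ with the probabilities~\eqref{eq:p}, independently of each other and of all other edges. They receive no edges and are never infected. Now $D_j(S)$ and $T(S)\subseteq[n]$ are defined for every finite $S\subseteq\N$. The map $T$ is still monotone, and $\A_n$ is unchanged. Put
\[
\mu(S):=n^{-1}\sum_{i\in S}w_i^+\qquad\text{and}\qquad \eta_n:=n^{-1}\max_{i\in\N}w_i^+ .
\]
By Lemma~\ref{lem:avg}, $\eta_n\to0$.

Let $B\subseteq[n]$ be a set of vertices that we treat as deleted. Start with $S_0^B:=\emptyset$, and obtain $S_{t+1}^B$ from $S_t^B$ by adding the smallest element of
\begin{equation}\label{eq:rule}
\big(T(S_t^B)\cup\{n+1,n+2,\dots\}\big)\setminus\big(S_t^B\cup B\big).
\end{equation}
So an auxiliary vertex is taken only if no vertex of $T(S_t^B)\setminus B$ is waiting. The sets $S_t^B$ are disjoint from $B$, and they are determined by the edges with no endpoint in $B$.

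For $z\ge0$ let $S^B(z)$ be the last of the sets $S_t^B$ with $\mu(S_t^B)\le z$. It exists because $\mu(S_t^B)\to\infty$ as $t\to\infty$. Each step adds at most $\eta_n$ to $\mu$, so
\begin{equation}\label{eq:budget}
z-\eta_n<\mu(S^B(z))\le z.
\end{equation}
For $B=\emptyset$ we omit the superscript. The next two lemmas hold for every realization of the edges.

\begin{lemma}\label{lem:compare}
Let $z\ge0$.
\begin{enumerate}
\item If $\mu(\A_n)\le z$, then $\A_n\subseteq T(S(z))$.
\item If $\mu(\A_n)>z$, then $S(z)\subseteq T(S(z))\subseteq\A_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the first $t$ with $T(S_t)\subseteq S_t$. For $t<\tau$ the vertex added to $S_t$ belongs to $T(S_t)\subseteq[n]$. Hence $\tau\le n$, and by induction, using monotonicity and $T(\A_n)=\A_n$,
\[
S_t\subseteq T(S_t)\subseteq\A_n\qquad\text{for all }t\le\tau .
\]
Together with~\eqref{eq:least} this gives $S_\tau=\A_n$. If $\mu(\A_n)\le z$, then $\A_n=S_\tau\subseteq S(z)$, and we apply $T$ to both sides. Otherwise $S(z)=S_t$ for some $t<\tau$.
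\end{proof}

\begin{lemma}\label{lem:delete}
For $z\ge 0$ and $B\subseteq[n]$, we have $T(S(z))\cap B=\emptyset$ if and only if $T(S^B(z))\cap B=\emptyset$.
\end{lemma}

\begin{proof}
If $S_s=S_s^B$ and $T(S_s)\cap B=\emptyset$, then the set~\eqref{eq:rule} is the same in both exposures, so $S_{s+1}=S_{s+1}^B$. Suppose that $S(z)=S_t$ and $T(S_t)\cap B=\emptyset$. By monotonicity $T(S_s)\cap B=\emptyset$ for all $s\le t$, and therefore $S_s=S_s^B$ for all $s\le t+1$. Since $\mu(S_t)\le z<\mu(S_{t+1})$, it follows that $S^B(z)=S(z)$. For the converse, exchange the roles of the two exposures.
\end{proof}

\subsection{A Law of Large Numbers for a Fixed Budget}

\begin{proposition}\label{prop:lln}
For every admissible $r$ and every fixed $z\ge0$ we have $r(T(S(z)))\pto g_R(z)$. In particular,
\begin{equation}\label{eq:lln}
n^{-1}|T(S(z))|\pto g(z)\qquad\text{and}\qquad \mu(T(S(z)))\pto z+f(z).
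\end{equation}
\end{proposition}

\begin{proof}
For $j\in[n]$ put
\[
Y_j:=\1\{j\notin T(S(z))\},\qquad q_j:=1-\psi_{c_j}(w_j^-z),\qquad e_j:=\min\{1,\ \eta_nw_j^-(1+zw_j^-)\}.
\]
First let $S$ be a deterministic finite set with $j\notin S$ and $z-\eta_n<\mu(S)\le z$. We claim that
\begin{equation}\label{eq:poisson}
|\P(D_j(S)<c_j)-q_j|\le e_j .
\end{equation}
This is trivial if $e_j=1$. Otherwise $\eta_nw_j^-<1$, so $p_{i,j}=w_i^+w_j^-/n\le\eta_nw_j^-$ for all $i\in S$. The sum of these probabilities is $w_j^-\mu(S)$, which is within $\eta_nw_j^-$ of $w_j^-z$, and the sum of their squares is at most $\eta_nw_j^-\cdot w_j^-z$. Thus~\eqref{eq:poisson} follows from~\eqref{eq:lecam} and~\eqref{eq:deriv}.

Next let $B\subseteq[n]$. The event $\{S^B(z)=S\}$ is determined by the edges with no endpoint in $B$, and it can occur only if $S\cap B=\emptyset$. For such $S$ the variables $D_j(S)$, $j\in B$, count disjoint sets of edges from $S$ into $B$. They are therefore independent of each other and of this event, and Lemma~\ref{lem:delete} gives the exact formula
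\begin{equation}\label{eq:exact}
\E\Big[\prod_{j\in B}Y_j\Big]=\sum_{S}\P\big(S^B(z)=S\big)\prod_{j\in B}\P\big(D_j(S)<c_j\big).
\end{equation}
By~\eqref{eq:budget}, the bound~\eqref{eq:poisson} applies to every $S$ that contributes. Taking $B=\{j\}$ and $B=\{j,k\}$ with $j\ne k$, we get
\[
|\E[Y_j]-q_j|\le e_j\qquad\text{and}\qquad|\E[Y_jY_k]-q_jq_k|\le e_j+e_k .
\]
Expanding the product yields $|\E[(Y_j-q_j)(Y_k-q_k)]|\le2(e_j+e_k)$. We bound the diagonal terms $\E[(Y_j-q_j)^2]$ by $1$ and obtain
\begin{equation}\label{eq:second}
\E\bigg[\Big(n^{-1}\sum_{j\in[n]}r_j(Y_j-q_j)\Big)^2\bigg]\le r([n])\bigg(\frac{\max_jr_j}{n}+\frac4n\sum_{j\in[n]}r_je_j\bigg).
\end{equation}

Here $r([n])\to\E[R]$ and $\max_jr_j/n\to0$. For any $\eta>0$ we have $\eta_n\le\eta$ for large $n$, so Lemma~\ref{lem:avg} gives
\[
\limsup_{n\to\infty}\ n^{-1}\sum_{j\in[n]}r_je_j\le\E\big[R\min\{1,\eta W^-(1+zW^-)\}\big].
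\]
The right side tends to $0$ as $\eta\to0$, by dominated convergence. Hence~\eqref{eq:second} tends to $0$. Consequently the difference between $r(T(S(z)))=n^{-1}\sum_jr_j(1-Y_j)$ and $n^{-1}\sum_jr_j\psi_{c_j}(w_j^-z)$ tends to $0$ in probability. The latter sum converges to $g_R(z)$ by Lemma~\ref{lem:avg}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the lower bound, for which we show that
\begin{equation}\label{eq:lower}
T(S(z))\subseteq\A_n\quad\text{w.h.p.,\quad if } 0<z<\hat z .
\end{equation}
As $f(0)>0$, the function $f$ is positive on $[0,z]$. Fix points $0=z_0<z_1<\dots<z_K=z$ whose gaps are smaller than $\min_{[0,z]}f$. We prove by induction on $k$ that $\mu(\A_n)>z_k$ w.h.p. For $k=0$ we have $\mu(\A_n)\ge\mu(\A_0)\to f(0)>0$ by Lemma~\ref{lem:avg}. If the claim holds for some $k<K$, then w.h.p.\ $\mu(\A_n)\ge\mu(T(S(z_k)))$ by Lemma~\ref{lem:compare}, and by~\eqref{eq:lln}
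\[
\mu(T(S(z_k)))\pto z_k+f(z_k)>z_{k+1}.
\]
Thus $\mu(\A_n)>z$ w.h.p., and Lemma~\ref{lem:compare} gives~\eqref{eq:lower}. Part~1 follows from~\eqref{eq:lower} and~\eqref{eq:lln} by choosing $z<\hat z$ with $g(z)>g(\hat z)-\epsilon$.

For the upper bound we show that
\begin{equation}\label{eq:upper}
\A_n\subseteq T(S(z))\quad\text{w.h.p.,\quad if } f(z)<0 .
\end{equation}
If this inclusion fails, then $S(z)\subseteq T(S(z))$ by Lemma~\ref{lem:compare}, and so $\mu(T(S(z)))>z-\eta_n$ by~\eqref{eq:budget}. The probability of this tends to $0$, because $\mu(T(S(z)))\pto z+f(z)<z$.

Finally assume~\eqref{eq:stable}. By~\eqref{eq:deriv}, Tonelli's theorem and $f(\hat z)=0$, every $z\in(\hat z,\hat z+\delta)$ satisfies
\[
f(z)=\int_{\hat z}^{z}\Big(\E\big[W^+W^-\psi_C'(W^-s)\big]-1\Big)\,\mathrm{d}s\le(\kappa-1)(z-\hat z)<0 .
\]
Given $\epsilon>0$, choose such a $z$ with $g(z)<g(\hat z)+\epsilon$. Then~\eqref{eq:upper} and~\eqref{eq:lln} show that w.h.p.\ $n^{-1}|\A_n|\le g(\hat z)+\epsilon$. Together with Part~1 this proves Part~2.
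\end{proof}

\section{Extensions}\label{sec:ext}

The same proof covers several variants that were treated separately before. Infected vertices may be weighted by a relevance $r_j$, as in~\cite[Section~7]{DMP} and~\cite{DMPR}. Without~\eqref{eq:stable} there is still an upper bound in terms of
\[
z^*:=\inf\{z\ge0\mid f(z)<0\},
\]
as was shown in~\cite{DMPR,DMPR2}. In addition, the two edges between a pair of vertices need not be independent.

\begin{theorem}\label{thm:ext}
Consider a regular vertex sequence and admissible numbers $r_j$ with limit $R$. Assume that the pairs $(X_{i,j},X_{j,i})$, $1\le i<j\le n$, are independent, with marginals given by~\eqref{eq:p} and any joint law within each pair. Let $\hat z$ be the smallest zero of $f$ in $[0,\infty)$. Then for every $\epsilon>0$, w.h.p.
\[
g_R(\hat z)-\epsilon\ \le\ n^{-1}\sum_{j\in\A_n}r_j\ \le\ g_R(z^*)+\epsilon .
\]
\end{theorem}

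\begin{proof}
Independence of the edges was used only in~\eqref{eq:poisson} and~\eqref{eq:exact}. The edges from $S$ into $B$ considered there join distinct pairs of vertices, and each of these pairs meets $B$. So they are still independent of each other and of the edges with no endpoint in $B$. Hence Proposition~\ref{prop:lln} remains valid, and so do~\eqref{eq:lower} and~\eqref{eq:upper}.

The function $g_R$ is continuous. For the upper bound, apply Proposition~\ref{prop:lln} and~\eqref{eq:upper} at a point $z$ close to $z^*$ with $f(z)<0$. For the lower bound, use~\eqref{eq:lower} at a point close to $\hat z$ if $\hat z>0$. If $\hat z=0$, then $r(\A_n)\ge r(\A_0)\to g_R(0)$ by Lemma~\ref{lem:avg}.
\end{proof}

\begin{remark}
The undirected Chung--Lu graph with weights $w_i$ is the case $X_{i,j}=X_{j,i}$, $w_i^-=w_i$ and $w_i^+=nw_i/\sum_kw_k$. Suppose that the weight and threshold of a uniformly chosen vertex converge in distribution to $(W,C)$, and that the mean weight converges to $\E[W]\in(0,\infty)$. Then Theorem~\ref{thm:ext} applies with
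\[
f(z)=\E[W\psi_C(Wz)]/\E[W]-z .
\]
If $f'(\hat z)<0$, then $z^*=\hat z$, and so $n^{-1}|\A_n|\pto\E[\psi_C(W\hat z)]$. This is the law of large numbers of~\cite{AFP} for an initial infection of positive density, here with individual thresholds.
\end{remark}

\end{document}
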